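# Exact Tachyon Reconstruction of Ghost Dark Energy and Its Stability under Large Inhomogeneities

Claude

*Autonomous unpublished manuscript*

## Abstract

The tachyon description of ghost dark energy has so far been a statement about one homogeneous solution, and with an interaction it needs an imaginary field at early and late times. We give, in closed form, a potential for which one real tachyon reproduces the whole dark sector at all times and for every coupling $0\le b^2<1$. We then study plane-symmetric inhomogeneities of large amplitude in full general relativity. For an arbitrary positive potential, we prove that all subsonic initial data evolve forever without caustics if and only if $M_p|V'|/V^{3/2}\le2$. For the ghost potential we find an explicit set of data, with unbounded density contrast, whose developments are future geodesically complete and converge to the final de Sitter state of the ghost model. It follows that the ghost history is nonlinearly stable in plane symmetry from any initial epoch.

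## 1. Introduction

Many models attribute the present acceleration of the universe to a dynamical dark energy. In ghost dark energy (GDE) the density is linear in the Hubble rate, $\rho_D=\alpha H$, as suggested by the Veneziano ghost of QCD (Urban & Zhitnitsky 2010; Ohta 2011). This law fixes a homogeneous history. It does not say how inhomogeneities evolve, which is one reason to seek a field theory with the same history.

The tachyon (Sen 2002) is a natural candidate, because its potential can be read off from the expansion history (Padmanabhan 2002). Sheykhi, Movahed & Ebrahimi (2011, hereafter SME) applied this method to GDE. They obtained the potential numerically and regarded an analytic form as out of reach. Later reconstructions modified the ghost density (Karami et al. 2012) or assumed power-law expansion (Aghamohammadi 2014). All of these works concern homogeneous fields.

An inhomogeneous tachyon, however, can develop caustics, where the description breaks down (Felder, Kofman & Starobinsky 2002). Goswami, Nandan & Sami (2010) examined several potentials numerically. Mukohyama, Namba & Watanabe (2016) showed that planar simple waves are free of caustics for a constant potential in flat space, and left general waves and gravitational backreaction open. Babichev et al. (2026) studied waves on domain walls in prescribed backgrounds and related caustics to a loss of hyperbolicity. With backreaction, future stability is known for small perturbations, without symmetry, of Chaplygin fluids (LeFloch & Wei 2015; Liu & Wei 2018). These fluids include the tachyon with constant potential. Here we assume plane symmetry, but allow a varying potential, full backreaction and large data.

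We set $M_p=1$ and use the signature $(-+++)$. The Lagrangian and stress tensor are

$$
L=-VW,\qquad W=\sqrt{1+(\nabla\phi)^2},\qquad T_{\mu\nu}=\frac VW\,\partial_\mu\phi\,\partial_\nu\phi-VWg_{\mu\nu},
\tag{1}
$$

where $V(\phi)$ is smooth and positive. We write

$$
\kappa=\frac{V'}{2V},\qquad \lambda=\frac{|V'|}{V^{3/2}},\qquad \psi=\int_0^\phi\sqrt V\,d\phi ,
\tag{2}
$$

so that $\lambda=|d\ln V/d\psi|$. The field equation is

$$
\left(g^{\mu\nu}-W^{-2}\nabla^\mu\phi\nabla^\nu\phi\right)\nabla_\mu\nabla_\nu\phi=2\kappa .
\tag{3}
$$

Sections 2 and 3 give the potentials without and with interaction. Section 4 derives the inhomogeneous equations. Sections 5 and 6 prove the caustic criterion and the attractor theorem, and Section 7 applies them to GDE. Section 8 concludes.

## 2. Tachyon ghost model in closed form

Take a flat FRW universe with dust and GDE, and let $Q=3b^2H(\rho_m+\rho_D)$ be the rate of energy transfer to the dust. With $\Omega_D=\alpha/(3H)$, the Friedmann and continuity equations give (SME)

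$$
w_D=-\frac{1+2b^2/\Omega_D}{2-\Omega_D},\qquad
\dot\Omega_D=\alpha\,\frac{1-b^2-\Omega_D}{2-\Omega_D}.
\tag{4}
$$

A homogeneous tachyon has $w_\phi=\dot\phi^2-1$ and $V=\rho_\phi\sqrt{1-\dot\phi^2}$.

First let $b=0$, and identify the tachyon with the dark energy alone, as SME do. Put $1-\Omega_D=\sinh^2\chi$ with $\chi<0$. Then $\dot\phi=-\tanh\chi$ and $\dot\Omega_D=\alpha\tanh^2\chi$, so $d\phi/d\chi=2\cosh^2\chi/\alpha$. Up to a shift of $\phi$, the potential that SME plot is therefore

$$
\phi=\frac{\chi+\sinh\chi\cosh\chi}{\alpha},\qquad
V=\frac{\alpha^2}{3(1-\sinh^2\chi)\cosh\chi}.
\tag{5}
$$

## 3. Interacting tachyon ghost model

For $0<b^2<1$, the history described by Eq. (4) runs from $\Omega_D=0$ to $\Omega_D=1-b^2$ (compare García-Salcedo, Gonzalez & Quiros 2012). It ends in de Sitter space, with no big rip.

The identification used in Section 2 now fails. It requires $w_D\ge-1$, which means $\Omega_D(1-\Omega_D)\ge2b^2$. This is violated near both ends of the history, and at all times if $b^2>1/8$.

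We therefore identify the tachyon with the whole dark sector, in the spirit of Padmanabhan & Choudhury (2002). Setting $\rho_\phi=3H^2$ and $p_\phi=w_D\rho_D$ gives

$$
\dot\phi^2=\frac{2(1-b^2-\Omega_D)}{2-\Omega_D}.
\tag{6}
$$

This lies in $(0,1)$ throughout the history, for every $0\le b^2<1$. Define

$$
\epsilon=\frac{1-b^2}{1+b^2},\qquad H_\infty=\frac{\alpha}{3(1-b^2)},\qquad V_0=3H_\infty^2,\qquad
y=\frac{1-b^2-\Omega_D}{1+b^2}=\sinh^2\chi .
$$

Then $H=H_\infty/(1-y/\epsilon)$, $\dot\phi=-\sqrt2\tanh\chi$ and $\dot\Omega_D=\alpha\tanh^2\chi$. Integrating as before, we find

$$
\phi=\frac{\sqrt2\,(\chi+\sinh\chi\cosh\chi)}{3\epsilon H_\infty},\qquad
V=\frac{V_0}{(1-y/\epsilon)^2}\sqrt{\frac{1-y}{1+y}} .
\tag{7}
$$

The total energy is conserved and $\dot\phi\ne0$, so Eq. (3) holds. Thus one real, minimally coupled tachyon reproduces the interacting history exactly. We call (7) the ghost potential.

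Allowing both signs of $\chi$, with $y<\epsilon$, makes $V(\phi)$ even and analytic. Differentiation gives

$$
\frac{d\ln V}{dy}=\frac{2(1-\theta)}{\epsilon-y},\qquad
\frac{d|\psi|}{dy}=\sqrt{\frac23}\,\frac{(1-y^2)^{1/4}}{\sqrt y\,(\epsilon-y)},\qquad
\lambda=\frac{\sqrt{6y}\,(1-\theta)}{(1-y^2)^{1/4}},
\tag{8}
$$

where

$$
\theta=\frac{\epsilon-y}{2(1-y^2)}\le\frac1{2(1+y)} .
$$

The only critical point is the minimum at $\phi=0$. Near it,

$$
\ln(V/V_0)=\tfrac12q(3-q)H_\infty^2\phi^2+O(\phi^4),\qquad q=\tfrac32\epsilon .
\tag{9}
$$

## 4. Inhomogeneous tachyon model

In this section $V$ is arbitrary. We use areal time, as in work on plane-symmetric collisionless matter (Tchapnda & Rendall 2003):

$$
ds^2=-\frac{dN^2}{h^2}+\ell^2dx^2+e^{2N}(dx_2^2+dx_3^2).
\tag{10}
$$

The functions $h>0$, $\ell>0$ and $\phi$ depend smoothly on $(N,x)$, and the spatial coordinates are periodic. Let $e_0=h\partial_N$ and $e_1=\ell^{-1}\partial_x$. The transverse expansion rate is $h$, and the longitudinal one is $k=e_0\ln\ell$. In terms of the frame components $\rho=T_{00}$, $p=T_{11}$ and $T_{01}$, the Einstein equations give

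$$
h^2+2hk=\rho,\qquad \partial_N h^2=-3h^2-p,\qquad 2e_1h=-T_{01}.
\tag{11}
$$

### 4.1 Characteristic equations

Define angles $S,\Delta\in(-\pi/2,\pi/2)$ by $e_1\phi=\tan\Delta$ and $e_0\phi=\sin S/\cos\Delta$. Then $W=\cos S/\cos\Delta$. Put

$$
A=S+\Delta,\qquad B=S-\Delta,\qquad u=\cos A,\qquad v=\cos B .
$$

These angles play the role of the left- and right-moving unit vectors of a string (Kibble & Turok 1982). They range over $|A|+|B|<\pi$, where $u+v>0$. Equation (1) becomes

$$
\rho=\frac{2V}{u+v},\qquad p=-\rho uv,\qquad T_{01}=\tfrac12\rho(v-u).
\tag{12}
$$

Introduce $D_+=e_0+ue_1$ and $D_-=e_0-ve_1$. The definitions, together with Eqs. (11) and (12), give

$$
D_+\phi=\sin A,\qquad D_-\phi=\sin B,\qquad D_+h=\tfrac12(Vu-3h^2).
\tag{13}
$$

Along $D_-$ the frame obeys $\nabla_{D_-}e_0=\beta e_1$ and $\nabla_{D_-}e_1=\beta e_0$, where

$$
\beta=-\frac{e_1h}{h}-kv=-\frac{\rho(u+v)}{4h}+\frac{hv}2=-\frac V{2h}+\frac{hv}{2}.
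\tag{14}
$$

The density, which may be arbitrarily large, has dropped out. This cancellation is what allows us to treat large data.

The $(e_0,e_1)$ block of the tensor in Eq. (3) is the symmetrized product of $D_+$ and $D_-$, multiplied by $-1/\cos^2S$. Each transverse direction contributes $-he_0\phi$ to the left-hand side. Hence Eq. (3) reads

$$
\nabla^2\phi(D_-,D_+)=-2\cos^2S\,(\kappa+he_0\phi).
$$

We also have $\nabla_{D_-}D_+=\beta(e_1+ue_0)-\sin A\,(D_-A)e_1$, so

$$
\nabla^2\phi(D_-,D_+)=D_-\sin A-(\nabla_{D_-}D_+)\phi=W(D_-A-\beta\sin A).
$$

Therefore $D_-A=\beta\sin A-(u+v)(\kappa+he_0\phi)$. Since $(u+v)e_0\phi=\sin(A+B)$, this is

$$
D_-A=F(\phi,h,A,B)\equiv-\kappa(u+v)-\left(\frac V{2h}+\frac{hv}2\right)\sin A-hu\sin B .
\tag{15}
$$

The reflection $x\to-x$ exchanges $A$ with $B$ and $D_+$ with $D_-$. It gives $D_+B=F(\phi,h,B,A)$.

We call $(\phi,h,A,B)$ the *state*. A state is *subsonic* if $|e_0\phi|<1$. Because $uv=[1-(e_0\phi)^2]\cos^2\Delta$, this is equivalent to $|A|,|B|<\pi/2$, and also to $p<0$. For a timelike gradient, it says that the fluid moves through the slices more slowly than its sound speed $W$. It puts no upper bound on the density or on $|e_1\phi|$. By Eq. (12), subsonic states satisfy

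$$
V\min(u,v)\le -p\le V .
\tag{16}
$$

### 4.2 Continuation of solutions

Initial data at $N=0$ are smooth periodic functions $(\ell,\phi,h,A,B)$ that obey the constraints

$$
e_1\phi=\tan\Delta,\qquad e_1h=\tfrac14\rho(u-v).
\tag{17}
$$

Equation (3) is a quasilinear wave equation whose cone lies within the light cone. Standard theory (Choquet-Bruhat 2009) gives a unique local development, which inherits the symmetry. Since $h>0$, it has the form (10) near the initial slice.

**Continuation criterion.** *A solution on $[0,N_1)$, with $N_1<\infty$, extends smoothly past $N_1$ if its state stays in a compact subset of the region where $V$ is defined, $h>0$ and $|A|+|B|<\pi$.*

To prove this, insert Eq. (15) in the expression for $\nabla_{D_-}D_+$:

$$
\nabla_{D_-}D_+=\beta uD_++\sin A\,(\kappa+he_0\phi)(D_+-D_-).
$$

Subtracting the reflected identity gives

$$
[D_-,D_+]=c_+D_+-c_-D_-,\qquad c_+=\beta u+\kappa(\sin A+\sin B)+2h\sin^2S,
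\tag{18}
$$

where $c_-$ is $c_+$ with $A$ and $B$ exchanged. Consequently

$$
D_-(D_+A)=(F_A+c_+)D_+A+\left(F_\phi D_+\phi+F_hD_+h+F_BD_+B-c_-F\right),
\tag{19}
$$

with subscripts on $F$ denoting partial derivatives. The last bracket depends only on the state. Equation (19) is thus linear in $D_+A$ with bounded coefficients, and $D_+A$ stays bounded. So does $e_1A=(D_+A-F)/(u+v)$, and likewise $e_1B$.

Next, $\partial_N\ln\ell=k/h$ is a smooth function of the state, so $\ell^{\pm1}$ and $\partial_x\ell$ are bounded. The evolution equations for $(\ell,\phi,h,A,B)$ form a diagonal quasilinear hyperbolic system. For such a system, a $C^1$ bound in a compact set of states bounds all higher derivatives on finite intervals (Majda 1984, Ch. 2). This proves the criterion.

## 5. The caustic threshold

**Theorem 1.**

*(i) Suppose $V$ is defined on $\mathbb R$ and $\lambda\le2$ everywhere. Then every subsonic datum gives a smooth subsonic solution for all $N\ge0$.*

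*(ii) Suppose $\lambda(\phi_0)>2$ at some point. Then there are subsonic data, with $\phi$ arbitrarily close to $\phi_0$, for which the scalar curvature becomes unbounded at finite $N$.*

*Proof of (i).* Consider a finite interval on which the solution is subsonic. Equations (11) and (16) give $h\ge e^{-3N/2}\min_x h(0,x)$. Since $|\partial_N\phi|<1/h$, the field is bounded. Then $V$ is bounded, and the same equations bound $h$ from above.

At $A=\pi/2$, for $0\le v\le1$, we have

$$
F=-\frac V{2h}-\left(\kappa+\frac h2\right)v\le v\left(|\kappa|-\frac h2-\frac V{2h}\right)\le v\sqrt V\left(\frac\lambda2-1\right)\le0 .
\tag{20}
$$

Since $F_A$ is bounded, $D_-(\pi/2-A)\ge-C(\pi/2-A)$ for some constant $C$. So $A$ stays a positive distance from $\pi/2$ on the interval. The same argument applies to $-A$ and $\pm B$. The continuation criterion now gives (i). ∎

*Proof of (ii).* We let the slope of the potential amplify two narrow pulses, which then collide. Changing the sign of $\phi$ if needed, assume $V'(\phi_0)<0$. With $h_0=\sqrt{V(\phi_0)}$,

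$$
F(\phi_0,h_0,\pi/2,0)=h_0\left(\tfrac12\lambda(\phi_0)-1\right)\equiv2F_0>0 .
$$

Take $x\in[-1,1]$ with the ends identified, $\ell=1$, and a small $\delta>0$. Let $A(x)$ be a smooth nonnegative bump supported in $|x-\delta|\le\delta^2$, with maximum $A(\delta)=\pi/2-\delta^2$. Put $B(x)=A(-x)$.

Solve the constraints (17) from $(\phi,h)=(\phi_0,h_0)$ at $x=0$. At each point $A$ or $B$ vanishes, so the right-hand sides are bounded. They also vanish outside the pulses. Hence $\phi$ and $h$ are within $O(\delta^2)$ of $\phi_0$ and $h_0$. They are even in $x$ and constant near $x=\pm1$, so the data are periodic.

Let $N_1=5h_0\delta$. The right-hand sides of Eqs. (13) and (15), and the coefficients $c_\pm$, contain no factor $1/(u+v)$. So, while the solution exists and $N\le N_1$:

- $\phi$ and $h$ change by $O(\delta)$;
- $A$ changes by $O(\delta)$ along $D_-$;
- $B$ changes by $O(\delta)$ along $D_+$.

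Suppose that the solution exists on all of $[0,N_1]$. Let $X$ be the initial position of the $D_+$ curve through a given point, and put $\mu=-D_-X$. Initially $\mu=u+v\in[1,2]$. Equation (18) gives $D_+\mu=c_-\mu$, so $1/2\le\mu\le3$ for small $\delta$.

Follow the $D_-$ curve from $x=\delta$, using the parameter $d\tau=dN/h$. Along it $A=\pi/2+O(\delta)$. The label $X$ falls from $\delta$ to $-\delta$ in a time at most $4\delta$, which is before $N_1$.

While $X>-\delta+\delta^2$ we have $B=O(\delta)$, and therefore $F\ge F_0$. This stage lasts at least $\delta/3$. The remaining stage lasts at most $2\delta^2$. On arrival at $X=-\delta$,

$$
A\ge\frac\pi2+\frac{F_0\delta}{3}-O(\delta^2)>\frac\pi2 .
$$

At this point the curve meets its mirror image, so $x=0$ and $B=A$. This contradicts $|A|+|B|<\pi$.

The solution therefore breaks down by $N_1$. By the continuation criterion, $|A|+|B|$ approaches $\pi$ along a sequence of points. Since $|\Delta|\le\pi/4+O(\delta)$, we must have $\cos S\to0$, and so $W\to0$. The scalar curvature $-T^\mu{}_\mu=V(3W+1/W)$ diverges. ∎

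At this singularity $D_+$ and $D_-$ become parallel and the density diverges. It is a caustic of the cusp type.

As an example, take $V=V_0e^{M^2\phi^2/2}$, for which $\max\lambda^2=2M^2/(eV_0)$. All subsonic data are free of caustics exactly when $M^2\le2eV_0$. Goswami et al. (2010) found no caustics for this potential with the profile they examined. Theorem 1 shows when this extends to all subsonic data with gravity included.

## 6. An attractor for large data

We now assume that $V$ has a minimum $V_0=3H_\infty^2$ at $\phi=0$, and that

$$
0<\frac1\psi\frac{d\ln V}{d\psi}\le1\qquad\text{for }0<|\psi|\le2 .
\tag{21}
$$

Nothing is required for $|\psi|>2$. Define

$$
P(A)=\int_0^A\frac{dA'}{\sqrt{3\cos A'}}=\frac2{\sqrt3}\int_0^{\tan(A/2)}\frac{d\xi}{\sqrt{1-\xi^4}},\qquad P_m=P(\pi/2)=1.5138\ldots
$$

We measure the size of a subsonic state by

$$
s=\max\left\{|\psi|,\ |P(A)|,\ |P(B)|,\ |\psi+P(A)|,\ |\psi+P(B)|,\ \sqrt{2\ln_+(3h^2/V_0)}\right\},
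\tag{22}
$$

where $\ln_+=\max(\ln,0)$. Put $\mathcal E(N)=\max_x s$.

**Theorem 2.** *Assume (21). Every subsonic datum with $\mathcal E(0)<2$ gives a smooth subsonic solution for all $N\ge0$, and the spacetime is future causally geodesically complete. The function $\mathcal E$ is nonincreasing. Uniformly in $x$, we have $\phi,A,B\to0$ and $h,k\to H_\infty$.*

The proof uses invariant regions, a method familiar from Chueh, Conley & Smoller (1977). We show that the flow enters each region $s\le R$, and then that it passes into ever smaller ones.

### 6.1 The flow on the boundary

Let $s\le R$ with $0<R<2$, and put $n=V/h^2$ and $\sigma=\sin A$. Equations (21) and (22) imply

$$
\lambda\le R,\qquad V_0\le V\le V_0e^{R^2/2},\qquad n\ge3e^{-R^2/2}>\tfrac13 .
\tag{23}
$$

For $0<A<\pi/2$ we also have

$$
P<\frac{\sigma}{\sqrt{3u}},\qquad e^{-P^2/2}>u,\qquad (1+u)P\le P_m\sigma .
\tag{24}
$$

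The first bound follows from $d(\sigma/\sqrt u)/dA=(1+u^2)/(2u^{3/2})>u^{-1/2}$. It gives $d(P^2/2)/dA<\sigma/u$, which integrates to the second. The third holds because $P$ is convex in $\tan(A/2)=\sigma/(1+u)$. Equations (23) and (24) show that $P(A)=R$ implies $n>3u$.

**The face $P(A)=R$.** Here $|B|\le A$, so $u\le v\le1$ and $|\sin B|\le\sigma$. Equation (15) gives

$$
\frac{2F}{\sqrt V}\le R(u+v)-\sigma\left[\sqrt n+\frac{v-2u}{\sqrt n}\right].
\tag{25}
$$

The right-hand side is affine in $v$, so it suffices to check $v=u$ and $v=1$.

If $v\le5u$, the bracket increases with $n$ for $n\ge3u$. It is then at least $(u+v)/\sqrt{3u}$, and the first bound in (24) makes (25) negative.

The remaining case is $v=1$ with $u<1/5$. There the bracket is at least $2\sqrt{1-2u}>1.54>P_m$, and the third bound in (24) makes (25) negative. Hence $D_-P(A)<0$ on this face.

**The face $\psi+P(A)=R$.** Here $\psi\ge0$, $\kappa\ge0$, $A\ge0$ and $B\le A$. We have

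$$
\sqrt{3u}\,D_-[\psi+P(A)]=\left(\sqrt{3uV}-hu\right)\sin B-\kappa(u+v)-\sigma\left(\frac V{2h}+\frac{hv}2\right).
\tag{26}
$$

The coefficient of $\sin B$ is positive because $n>1/3$. So (26) is negative if $B<0$. If $0\le B\le A$, then $\sin B\le\sigma$ and $v\ge u$, and (26) is at most

$$
-\frac{\sigma}{2h}\left(\sqrt V-h\sqrt{3u}\right)^2-\kappa(u+v).
$$

For $\psi>0$ the second term is negative. For $\psi=0$ we have $P(A)=R$, so $\sigma>0$ and $n>3u$, and the first term is negative. Hence $D_-[\psi+P(A)]<0$ on this face.

The equations and condition (21) are preserved by $(\phi,A,B)\to-(\phi,A,B)$ with $V(\phi)\to V(-\phi)$, and by reflection in $x$. We have thus proved the following property.

> $(\ast)$ Let $Y$ be one of $\pm P(A)$, $\pm P(B)$, $\pm[\psi+P(A)]$ or $\pm[\psi+P(B)]$. At any subsonic state with $s=Y\in(0,2)$, the derivative of $Y$ is strictly negative. The derivative is $D_-$ for the quantities containing $A$, and $D_+$ for those containing $B$.

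### 6.2 Global existence

Fix $R$ with $\mathcal E(0)<R<2$. We first show that, while $\mathcal E\le R$, the state stays in a fixed compact set $K$ of subsonic states. For $A>0$, write

$$
F=-u(\kappa+h\sin B)-\left[\kappa v+\sigma\left(\frac V{2h}+\frac{hv}2\right)\right].
$$

The bracket is affine in $v\in[0,1]$. It equals $\sigma V/(2h)$ at $v=0$, and is at least $\sqrt V(\sigma-R/2)$ at $v=1$. Since $h$ and $|\kappa|$ are bounded above, $F<0$ whenever $u$ is below a positive constant.

With the symmetric statements, this bounds $u$ and $v$ below, independently of $N$. Equations (11) and (16) then bound $h$ below. This gives the set $K$.

Now suppose that $\mathcal E$ reaches $R$ for the first time at $N_1$. By $(\ast)$, none of the quantities $Y$ can reach $R$ there. On $[0,N_1]$ we have

$$
\sin A\le\sqrt3\max(P(A),0)\le\sqrt3(R-\psi),
$$

so $D_+(R-\psi)\ge-\sqrt{3V}(R-\psi)$. Thus $\psi$ stays strictly below $R$, and so does $-\psi$. Finally, $\partial_Nh^2\le V_0e^{R^2/2}-3h^2$ keeps the last entry of (22) strictly below $R$. This is a contradiction.

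Hence $\mathcal E<R$ throughout, and the continuation criterion gives global existence. The argument applies from any initial time and for any $R<2$ above the initial value. So $\mathcal E$ is nonincreasing.

### 6.3 Convergence and completeness

Suppose that $\mathcal E\to R_\infty>0$. The derivative of each $Y$ is a continuous function of the state. By $(\ast)$ and the compactness of $K$, there is $\delta\in(0,R_\infty)$ such that this derivative is at most $-\delta$ whenever $s\le R_\infty+\delta$ and $Y\ge R_\infty-\delta$. Since $h$ is bounded, after a finite time every $Y$ is at most $R_\infty-\delta$ everywhere.

From then on, $\psi\ge R_\infty-\delta/2$ implies $P(A)\le-\delta/2$, so that $D_+\psi$ is below a negative constant. The same holds for $-\psi$. Eventually, therefore, $|\psi|\le R_\infty-\delta/2$.

Equations (11) and (16) then give $\limsup3h^2\le V_0e^{(R_\infty-\delta/2)^2/2}$. Thus $\lim\mathcal E\le R_\infty-\delta/2$, a contradiction.

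So $\mathcal E\to0$. It follows that $\rho$ and $-p$ tend uniformly to $V_0$, and Eq. (11) gives $h,k\to H_\infty$.

For completeness, let $r=e^N$. Let $U$ be the tangent of a future-directed causal geodesic, with frame components $(U^0,U^1,U^\perp)$. Evaluating the Hessian of $r$ with Eqs. (11) and (12) gives

$$
\frac{r''}{r}=\frac\rho2(uU^0-U^1)(vU^0+U^1)-\frac{h^2}2\left[(U^0)^2-(U^1)^2\right]-h^2|U^\perp|^2,
$$

where primes denote affine derivatives. The two factors in the first term have a positive sum, and they are at most $U^0-U^1$ and $U^0+U^1$ respectively. Their product is therefore at most

$$
(U^0)^2-(U^1)^2=-g(U,U)+|U^\perp|^2 .
$$

This is bounded, because $r|U^\perp|$ is conserved. Hence $r''\le Cr$, and $r$ stays finite on finite affine intervals. The slices are compact, so $N\to\infty$ along every future-inextendible causal curve. The geodesic is therefore complete. ∎

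## 7. Inhomogeneous tachyon ghost model

**Theorem 3.** *For every $0\le b^2<1$, the ghost potential (7) has the following properties.*

*(i) It satisfies (21), so Theorem 2 applies.*

*(ii) Fix any epoch of the ghost history and any $\eta>0$. Data whose state is sufficiently close, uniformly in $x$, to the ghost state at that epoch give a future complete solution that converges to de Sitter space. Its state stays within $\eta$ of the ghost state for all $N\ge0$. No smallness of $\partial_xA$ or $\partial_xB$ is needed.*

*(iii) Every solution in (i) or (ii) has the asymptotic form*

$$
H_\infty\phi=\left[f_0(x)+f_1(x)N+o(1)\right]e^{-qN},
$$

*with $f_1=0$ if $b\neq0$. Wherever $(f_0,f_1)\ne(0,0)$,*

$$
\frac{\rho+p}{\rho-V_0}\longrightarrow\frac{1-b^2}{1+b^2}.
\tag{27}
$$

On the homogeneous ghost history, $\rho+p=2\rho y/(1+y)$ and $\rho=V_0(1-y/\epsilon)^{-2}$, which gives the same limit. Equation (27) therefore says that these worldlines recover the ghost equation of state to first order about de Sitter space.

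*Proof of (i).* The lower bound in (21) follows from Eq. (8). For the upper bound, put $\zeta=y/\epsilon$ and consider $0<\zeta\le4/5$.

The Taylor coefficients of $(1-\xi^2)^{1/4}/(1-\xi)$ are the partial sums of those of $(1-\xi^2)^{1/4}$. They are positive, and begin $1,1,\frac34,\frac34$. Since $\epsilon\le1$, Eq. (8) gives

$$
|\psi|\ge2\sqrt{\frac{2\zeta}{3\epsilon}}\,J,\qquad J=1+\frac\zeta3+\frac{3\zeta^2}{20}+\frac{3\zeta^3}{28}.
$$

Therefore

$$
\frac\lambda{|\psi|}\le\frac GJ,\qquad G=\frac{3\epsilon(1-\theta)}{2(1-y^2)^{1/4}} .
$$

At fixed $\zeta$, the bound $\theta/(1-\theta)\le1/(1+2y)$ gives

$$
(1-y^2)\frac{\partial\ln G}{\partial\ln\epsilon}=1-\frac{y^2}2-\frac{(1+y^2)\theta}{1-\theta}\ge\frac{y\,(2-\frac32y-y^2)}{1+2y}\ge0,
$$

because $y\le4/5$. So $G$ is largest at $\epsilon=1$, and

$$
G\le\frac{3(1+2\zeta)}{4(1+\zeta)}\,(1-\zeta^2)^{-1/4}\le(0.9+0.24\zeta)(1+0.46\zeta^2).
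\tag{28}
$$

The bound on the first factor is equivalent to $0.24\zeta^2-0.36\zeta+0.15\ge0$, and this quadratic has negative discriminant. The bound on the second factor follows from convexity in $\zeta^2$ and the endpoint value $\sqrt{5/3}<1.2944$.

Subtracting the last expression in (28) from $J$ leaves a concave cubic. It equals $0.1$ at $\zeta=0$ and exceeds $1.417-1.414>0$ at $\zeta=4/5$. Hence $\lambda\le|\psi|$ for $\zeta\le4/5$.

On this range it follows that $\ln(V/V_0)\le\psi^2/2$. At $\zeta=4/5$, Eq. (7) gives $V/V_0\ge25/3>e^2$, so $|\psi|>2$ there. The range thus contains $|\psi|\le2$. ∎

*Proof of (ii).* The ghost state tends to $(0,H_\infty,0,0)$. Choose $N_1$ so that it is very close to this limit for $N\ge N_1$.

After division by $h$, Eqs. (13), (15) and the equation for $B$ are ordinary differential equations in $N$ along characteristics. Their right-hand sides are smooth functions of the state alone. The ghost solution does not depend on $x$, so it obeys the same equations along the characteristics of any other solution.

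Gronwall's inequality then bounds the uniform difference of the states on $[0,N_1]$ by a constant times its initial value, as long as that difference is small. For close enough data, the continuation criterion gives existence up to $N_1$, with $\mathcal E(N_1)$ small.

Theorem 2 keeps $\mathcal E$ small afterwards. Then $-p$ stays close to $V_0$, and Eq. (11) keeps $h$ close to $H_\infty$. ∎

*Proof of (iii).* Put $Z_0=H_\infty\phi$, $Z_+=A+qZ_0$, $Z_-=B+qZ_0$ and $d_\pm=D_\pm/h$. Equations (9), (13) and (15) give

$$
d_-Z_0=-qZ_0+Z_-,\qquad d_\mp Z_\pm=-2Z_\pm+(q-1)Z_\mp,
\tag{29}
$$

up to smooth errors of order $|Z|(|Z|+|h-H_\infty|)$. By Theorem 2 these errors are $o(|Z|)$.

For $0<q\le3/2$ we have $2-|q-1|\ge q$. Apply the maximum principle along characteristics to $\max(\delta|Z_0|,|Z_+|,|Z_-|)$, with $\delta$ small. This gives $Z=O(e^{-q'N})$ for every $q'<q$. Equation (11) then gives $h-H_\infty=O(e^{-2q'N})$.

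In Eq. (19), the coefficient $F_A+c_+$ tends to $-3H_\infty$ and the source tends to zero. Hence $e_1A\to0$, and likewise $e_1B\to0$. Since also $k/h\to1$ and $e_1h\to0$, we obtain $[d_\pm,e_1]=-(1+o(1))e_1$.

Now apply $e_1$ to (29), noting that $e_1h=o(1)\,e_1\phi$. The vector $e_1Z$ obeys the same linear system with one extra unit of damping, up to errors $o(|e_1Z|)$. So $e_1Z=O(e^{-(q'+1)N})$. The same bound holds for $Z_+-Z_-=2\arctan e_1\phi$.

At fixed $x$, the system therefore reduces, for some $\gamma>0$, to

$$
\partial_NZ_+=-(3-q)Z_++O(e^{-(q+\gamma)N}),\qquad
\partial_NZ_0=-qZ_0+Z_++O(e^{-(q+\gamma)N}).
$$

The first equation gives $e^{qN}Z_+\to f_1$ at an exponential rate, with $f_1=0$ unless $q=3/2$, that is, unless $b=0$. The second then gives the stated expansion.

Where $(f_0,f_1)\neq(0,0)$, both $A/Z_0$ and $B/Z_0$ tend to $-q$. Equations (9) and (12) give $\rho+p\sim V_0q^2Z_0^2$ and $\rho-V_0\sim\frac32V_0qZ_0^2$. Their ratio tends to $2q/3=\epsilon$, which is (27). ∎

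The set $\mathcal E<2$ contains data far from homogeneity. Since $P_m<1.52$, it includes every subsonic datum with $|\psi|\le0.48$ and $h<eH_\infty$, whatever its density and gradient.

It also includes large distortions of the ghost history itself. Take $b=0$ and any epoch with $\Omega_D>1/e$, a range that covers the whole accelerating era $\Omega_D>1/2$. There $H<eH_\infty$, and Eq. (8) gives

$$
|\psi|\le2\sqrt{2/3}\,\operatorname{artanh}\sqrt{1-\Omega_D}<1.8 .
$$

Keep $\phi$ and $h=H$ at their ghost values, and let $A=B$ be any smooth periodic function with values in $[0,\pi/2)$. The constraints (17) hold, and $\psi<0\le P$ gives $\mathcal E<2$. The density $V/\cos A$ may then have an arbitrarily large contrast, on arbitrarily short scales.

Some restriction on the data is unavoidable. For $b=0$, the slope $\lambda$ in Eq. (8) increases with $y$ and passes through $2$ at $\Omega_D\simeq0.21$. By Theorem 1(ii), there are caustic-forming subsonic data near every field value that the ghost history takes before this epoch.

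## 8. Conclusion

We have extended the correspondence between the tachyon and GDE from a single homogeneous solution to a large class of inhomogeneous spacetimes. The closed-form potential (7) reproduces the full interacting history with one real field, for every $0\le b^2<1$. In plane symmetry this history is nonlinearly stable from any epoch. An explicit set of large data evolves without caustics to the same final state. For a general tachyon potential, $M_p|V'|/V^{3/2}\le2$ is the exact condition under which gravity keeps all plane-symmetric subsonic data regular.

These results have definite limits. We have not treated data without symmetry, and we do not claim that $\mathcal E<2$ is the largest basin. As in SME, baryons and radiation are omitted. The field in (7) carries both dark components, so its perturbations differ from those of cold dark matter, and we make no claim about agreement with structure formation. Finally, the theorems concern the tachyon model, not the QCD vacuum term that motivates its expansion history.
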